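# A short proof of nuclearity for semigroup C\*-algebras with a controlled map

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Huef, Nucinkis, Sehnem and Yang proved that the C\*-algebra of a weak quasi-lattice is nuclear if there is a controlled map into an amenable group whose kernel has nuclear semigroup C\*-algebra. We deduce this from one elementary injectivity statement, applied twice. The proof uses no permanence properties of nuclearity, no theorems about coactions and no groupoids. It needs only the first of the two axioms for a controlled map.

## 1. Introduction

Let $P$ be a submonoid of a discrete group $G$ with $P\cap P^{-1}=\{e\}$, and write $g\le h$ if $g^{-1}h\in P$. The pair $(G,P)$ is a *weak quasi-lattice* if any $p,q\in P$ with a common upper bound have a least one, their *join* $p\vee q$.

A representation $v$ of $P$ by isometries is *Nica covariant* if $v_pv_p^*v_qv_q^*=v_{p\vee q}v_{p\vee q}^*$. Here and below, a term involving a join that does not exist is read as $0$. The algebra $C^*(P)=C^*(G,P)$ is generated by the universal Nica covariant representation $w$. Covariance gives

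$$w_q^*w_r=w_{q^{-1}(q\vee r)}\,w_{r^{-1}(q\vee r)}^*,\tag{1}$$

so the elements $w_pw_q^*$ span a dense subspace of $C^*(P)$. The isometries $T_p\epsilon_r=\epsilon_{pr}$ on $\ell^2(P)$ are Nica covariant and generate the Toeplitz algebra $\mathcal T(P)$. The pair $(G,P)$ is *amenable* if the canonical surjection $C^*(P)\to\mathcal T(P)$ is injective.

A *join-preserving map* $\mu\colon(G,P)\to(K,Q)$ of weak quasi-lattices is a group homomorphism such that $\mu(P)\subseteq Q$ and $\mu(p\vee q)=\mu(p)\vee\mu(q)$ whenever $p,q\in P$ have a join. We write $N=P\cap\ker\mu$. A join in $P$ of two elements of $N$ lies in $N$. Hence $(\ker\mu,N)$ is a weak quasi-lattice with the same joins, and $w|_N$ is Nica covariant.

**Theorem 1.** *Let $\mu\colon(G,P)\to(K,Q)$ be join-preserving. If $K$ is amenable and $C^*(N)$ is nuclear, then $C^*(P)$ is nuclear and $(G,P)$ is amenable.*

A *controlled map* [HNSY, Definition 3.6] is a join-preserving map that satisfies a second axiom. That axiom asks for a partition of each fibre $P\cap\mu^{-1}(k)$ into sets, each consisting of the elements of the fibre that lie above some term of a decreasing sequence. Thus Theorem 1 contains the main theorem of an Huef, Nucinkis, Sehnem and Yang [HNSY, Theorem 1.1].

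### Previous work

Nica [Ni] introduced these algebras for quasi-lattice orders. For controlled maps of quasi-lattice orders with $N=\{e\}$, Laca and Raeburn proved amenability [LR] and Li proved nuclearity [Li1, Corollary 8.3]. An Huef, Raeburn and Tolich [HRT] extended the amenability theorem to nontrivial kernels.

The simplest proof of [HNSY, Theorem 1.1] known to me is the original one. It has four parts.

1. Quigg's theorem on coactions [Qu, Corollary 2.17] reduces the problem to nuclearity of a fixed-point algebra.
2. The second axiom provides matrix units. These exhibit the building blocks of that algebra as double inductive limits of matrix algebras over the algebra of the kernel.
3. The blocks are assembled using permanence of nuclearity under extensions, inductive limits and quotients. Permanence under quotients rests on deep work of Connes and Choi–Effros.
4. Amenability is deduced from Li's groupoid characterisation of nuclearity [Li2], after several definitions of the semigroup algebra are identified.

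Later nuclearity theorems for related algebras [CL, KKLL, KLS, KP] also prove nuclearity properties of building blocks and then assemble them.

### What is new

We prove directly that the canonical map

$$\pi_P^A\colon A\otimes_{\max}C^*(P)\longrightarrow A\otimes_{\min}\mathcal T(P)$$

is injective for every unital C\*-algebra $A$. This gives both conclusions at once. No building block or fixed-point algebra has to be shown nuclear, and none of the theorems invoked in parts 1, 3 and 4 is used. Part 2 is replaced by the inclusion $w_p^*B_kw_q\subseteq B_e$ in (2) below, which makes the second axiom unnecessary. The separate amenability theorem [HNSY, Theorem 6.1] is the case $A=\mathbb C$ of the same argument.

The ingredients have precedents. The minimal-element argument and the expectation in Steps 2 and 3 come from the amenability proofs in [LR], [HRT] and [HNSY, §6]. Testing nuclearity by faithfulness on maximal tensor products is familiar from [Ex, Chapter 25] and [HNSY, Appendix A]. Step 4 is an idea of Kirchberg, used for Fell bundles in [AEK, §6].

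Besides basic properties of \*-homomorphisms and of the two tensor norms, we use two textbook facts.

* The sum of a C\*-subalgebra and a closed ideal is closed [Mu, Theorem 3.1.7].
* If $K$ is amenable, then $C_r^*(K)$ is nuclear [BO, Theorem 2.6.8].

A C\*-algebra $D$ is nuclear if $A\otimes_{\max}D=A\otimes_{\min}D$ for all $A$. As usual, it suffices to consider unital $A$.

Section 2 is the whole proof of Theorem 1. Section 3 contains complements, including a version with no amenable group.

## 2. The proof

**Proposition 2.** *Let $\mu\colon(G,P)\to(K,Q)$ be join-preserving, let $A$ be a unital C\*-algebra, and put $C=A\otimes_{\max}C^*(P)$. Suppose that $C$ or $C_r^*(K)$ is nuclear. If $\pi_N^A$ is injective, then so is $\pi=\pi_P^A$.*

*Proof.* Write $aw_pw_q^*$ for $a\otimes w_pw_q^*$. Represent $A$ faithfully and unitally on a Hilbert space $L$, so that $C$ acts through $\pi$ on $L\otimes\ell^2(P)$. For $k\in K$ put

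$$P_k=P\cap\mu^{-1}(k),\qquad H_k=L\otimes\ell^2(P_k),\qquad B_k=\overline{\operatorname{span}}\{aw_pw_q^*:a\in A,\ p,q\in P_k\}.$$

For $F\subseteq Q$ let $B_F$ be the closed linear span of the $B_k$ with $k\in F$.

Since $\mu$ preserves joins, (1) gives, for $k,l\in Q$,

$$B_kB_l\subseteq B_{k\vee l},\qquad w_p^*B_kw_q\subseteq B_e\quad(p,q\in P_k).\tag{2}$$

For the second inclusion, note that $w_p^*w_r\in B_e$ whenever $p,r\in P_k$. By the first inclusion, each $B_k$ is a C\*-algebra.

The operator $T_pT_q^*$ sends $\epsilon_r$ to $\epsilon_{pq^{-1}r}$ if $q\le r$, and to $0$ otherwise. Therefore

$$\pi(aw_pw_q^*)H_m\subseteq H_{\mu(pq^{-1})m},\qquad \pi(B_k)H_m=0\ \text{ unless } k\le m.\tag{3}$$

In particular, $\pi(B_Q)$ leaves every $H_m$ invariant.

**Step 1: $B_k$ acts faithfully on $H_k$.** The canonical homomorphism $A\otimes_{\max}C^*(N)\to C$ has range $B_e$. Its composite with the action of $B_e$ on $H_e$ is $\pi_N^A$, which is injective. This settles the case $k=e$.

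Now let $x\in B_k$ annihilate $H_k$, and let $p,q\in P_k$. Since $\pi(w_q)H_e\subseteq H_k$, the element $w_p^*xw_q\in B_e$ annihilates $H_e$, so it is zero. Hence $B_kxB_k=0$. In particular $x^*xx^*=0$, so $x=0$.

**Step 2: $\pi$ is injective on $B_Q$.** Let $F\subseteq Q$ be finite and closed under all joins that exist. By (2), $B_F$ is a C\*-algebra. We show by induction on $|F|$ that $\pi$ is injective on it, starting from $B_\emptyset=0$.

Choose $m$ minimal in $F$ and put $F'=F\setminus\{m\}$. No $k\in F'$ satisfies $k\le m$. So $F'$ is closed under joins, $B_{F'}$ is an ideal of $B_F$ by (2), and $B_{F'}$ annihilates $H_m$ by (3). The sum $B_m+B_{F'}$ is closed, hence equals $B_F$. Suppose that $\pi(x+y)=0$ with $x\in B_m$ and $y\in B_{F'}$. Then $x$ annihilates $H_m$, so $x=0$ by Step 1, and then $y=0$ by induction.

Thus $\pi$ is isometric on $B_F$. Every finite subset of $Q$ lies in such an $F$: take the joins of those of its nonempty subsets that are bounded above. So $\pi$ is isometric on a dense subspace of $B_Q$, and hence on $B_Q$.

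**Step 3: passing from $B_Q$ to $C$.** Represent $C$ faithfully and unitally on a Hilbert space $X$. Let $\lambda_k\epsilon_l=\epsilon_{kl}$ and $\rho_k\epsilon_l=\epsilon_{lk^{-1}}$ be the regular representations of $K$. They commute and are unitarily equivalent. The representation $p\mapsto w_p\otimes\lambda_{\mu(p)}$ is Nica covariant and commutes with $A\otimes1$, so there is a homomorphism

$$\delta\colon C\to C\otimes_{\min}C_r^*(K)\subseteq\mathcal B(X\otimes\ell^2(K)),\qquad \delta(aw_pw_q^*)=aw_pw_q^*\otimes\lambda_{\mu(pq^{-1})}.$$

We claim that $\ker\pi\subseteq\ker\delta$. Put $V\xi=\xi\otimes\epsilon_e$ for $\xi\in X$, and $E(x)=V^*\delta(x)V$. The contraction $E$ fixes $aw_pw_q^*$ if $\mu(p)=\mu(q)$ and kills it otherwise. So $E(x)\in B_Q$. By (3), $\pi(E(x))$ is the block-diagonal part of $\pi(x)$ with respect to $\bigoplus_m H_m$.

Suppose that $\pi(x)=0$. Then $\pi(E(x^*x))=0$, so $E(x^*x)=0$ by Step 2. This says that $\delta(x)V=0$. Since $\delta(x)$ commutes with $1\otimes\rho(K)$, it vanishes on every $X\otimes\epsilon_k$. Hence $\delta(x)=0$.

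**Step 4: $\delta$ is injective.** By hypothesis, $C\otimes_{\max}C_r^*(K)=C\otimes_{\min}C_r^*(K)$. So the commuting representations $\delta$ and $1\otimes\rho$ define a representation $\sigma$ of $C\otimes_{\min}C_r^*(K)$ with

$$\sigma(x\otimes\lambda_k)=\delta(x)(1\otimes\rho_k).$$

For $x=aw_pw_q^*$ and $k=\mu(pq^{-1})$ we get $\sigma(\delta(x))=x\otimes\lambda_k\rho_k$. Since $\lambda_k\rho_k$ fixes $\epsilon_e$, we have $\sigma(\delta(x))V=Vx$. This identity extends to all $x\in C$ by linearity and continuity. So $\delta$ is injective, and by Step 3 so is $\pi$. ∎

*Proof of Theorem 1.* First apply Proposition 2 to the identity map of $(\ker\mu,N)$, with $A=\mathbb C$. Here $C=C^*(N)$ is nuclear, and $\pi_{\{e\}}^{\mathbb C}$ is the identity of $\mathbb C$. We conclude that $C^*(N)\to\mathcal T(N)$ is an isomorphism. As $C^*(N)$ is nuclear, $\pi_N^A$ is therefore injective for every unital $A$.

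Now apply Proposition 2 to $\mu$, using that $C_r^*(K)$ is nuclear. It shows that the composite

$$A\otimes_{\max}C^*(P)\to A\otimes_{\min}C^*(P)\to A\otimes_{\min}\mathcal T(P)$$

is injective for every unital $A$. Hence the first arrow is injective, so $C^*(P)$ is nuclear. Taking $A=\mathbb C$ shows that $(G,P)$ is amenable. ∎

## 3. Complements

**Amenability.** Let $\mu$ be join-preserving. If $K$ and $(\ker\mu,N)$ are amenable, then so is $(G,P)$, by Proposition 2 with $A=\mathbb C$. This is [HNSY, Theorem 6.1] without the second axiom.

**The other form of the hypothesis.** In [HNSY, Theorem 4.3] the main theorem is restated with the hypothesis that the range $D$ of the canonical map $j\colon C^*(N)\to C^*(P)$ is nuclear. Our proof covers this form too.

Apply Steps 1–3 to the identity map of $(\ker\mu,N)$ with $A=\mathbb C$. These steps use no nuclearity. Since $\pi_N^{\mathbb C}$ factors through $j$, they give $\ker j\subseteq\ker\pi_N^{\mathbb C}\subseteq\ker\delta$. So $\delta$ factors through the nuclear algebra $D$, and the representation $\sigma$ of Step 4 exists by way of $D\otimes_{\min}C_r^*(\ker\mu)$. Thus $\delta$ is injective, hence so is $j$, and $C^*(N)\cong D$ is nuclear.

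**Removing the amenable group.** If $K$ is amenable, then $C^*(Q)$ is nuclear, by Theorem 1 for the identity map. But $C^*(Q)$ can be nuclear even when $Q$ embeds in no amenable group [DL]. A variation of Step 4 shows that this weaker hypothesis suffices.

**Theorem 3.** *Let $\mu\colon(G,P)\to(K,Q)$ be join-preserving. If $C^*(N)$ and $C^*(Q)$ are nuclear, then $C^*(P)$ is nuclear and $(G,P)$ is amenable.*

*Proof.* Keep the notation of Section 2. Amenability of $K$ was used only to show that $\delta$ is injective, so we need only prove this again.

Let $s$ be the universal representation of $Q$. Since $\mu$ preserves joins, $p\mapsto w_p\otimes s_{\mu(p)}$ is Nica covariant. So there is a homomorphism

$$\Delta\colon C\to C\otimes_{\min}C^*(Q),\qquad\Delta(aw_p)=aw_p\otimes s_{\mu(p)}.$$

The homomorphism $\delta_Q\colon s_k\mapsto s_k\otimes\lambda_k$ is injective, by Step 4 for the identity map of $(K,Q)$. Since $(\mathrm{id}\otimes\delta_Q)\Delta=(\Delta\otimes\mathrm{id})\delta$, it suffices to show that $\Delta$ is injective.

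For $g\in K$ let $f_g\in\mathcal B(X)$ be the supremum of the commuting projections $w_pw_p^*$ with $\mu(p)\ge g$. Then $f_e=1$, each $f_g$ commutes with $A$, and Nica covariance gives

$$f_{gk}f_{gl}=f_{g(k\vee l)},\qquad w_pf_gX\subseteq f_{\mu(p)g}X,\qquad w_p^*f_gX\subseteq f_{\mu(p)^{-1}g}X$$

for $k,l\in Q$ and $p\in P$. Hence $M=\bigoplus_{g\in K}f_gX\otimes\epsilon_g$ contains $VX$ and reduces $\delta(C)$.

For $k\in Q$ we have $f_{gk}\le f_g$. So $1\otimes\rho_k$ restricts to an isometry $R_k$ of $M$, with range $\bigoplus_g f_{gk}X\otimes\epsilon_g$. The first relation above shows that $R$ is Nica covariant. It commutes with the C\*-algebra $\delta(C)|_M$, and $C^*(Q)$ is nuclear. So $C\otimes_{\min}C^*(Q)$ has a representation $\sigma'$ on $M$ with $\sigma'(x\otimes s_k)=\delta(x)R_k$. Now

$$\sigma'(\Delta(aw_p))V=Vaw_p,\qquad \sigma'(\Delta(w_p^*))V=R_{\mu(p)}^*\delta(w_p^*)V=R_{\mu(p)}^*R_{\mu(p)}Vw_p^*=Vw_p^*.$$

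Thus $\sigma'(\Delta(x))V=Vx$ for all $x\in C$, and $\Delta$ is injective. ∎
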